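\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cut}{\delta_\square}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Finite Approximation of Weisfeiler-Leman\\ Indistinguishable Graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}
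\maketitle

\begin{abstract}
The $k$-dimensional Weisfeiler-Leman algorithm ($k$-WL) fails to distinguish two
graphs exactly if they have the same homomorphism counts from graphs of treewidth
at most $k$. Greb\'ik and Rocha (2022) extended this equivalence to graphons for
$k=1$, and B\"oker (2023) did so for all $k$. For $k=1$, Hladk\'y and Hng (2023)
proved that nothing new arises in the limit: fractionally isomorphic graphons are
limits of fractionally isomorphic graphs. We show that this fails for every
$k \ge 2$. There are $k$-WL indistinguishable graphons $U$ and $W$ such that
already $2$-WL distinguishes every graph close to $U$ from every graph close to
$W$. Moreover, there is a graph parameter that is continuous in the cut distance
and invariant under $2$-WL but cannot be uniformly approximated by homomorphism
densities of bounded treewidth. The reason is a rigidity theorem: if the
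eigenfunctions of a graphon vanish almost nowhere on a common set of positive
measure, then $2$-WL determines the graphs close to it up to a small error in the
cut distance. This covers all analytic graphons on compact connected manifolds,
in any dimension. We also show that finite approximations exist for every $k$ if
the spectrum is simple.
\end{abstract}

\section{Introduction}

The \textit{$k$-dimensional Weisfeiler-Leman algorithm ($k$-WL)} tests two graphs
for isomorphism by repeatedly refining a coloring of their $k$-tuples of vertices.
The test is incomplete for every fixed $k$ \cite{CFI}, but the information it
collects is known exactly: it consists of the homomorphism counts from graphs of
treewidth at most $k$ \cite{Dvorak,DGR}. After normalization, homomorphism counts
are also the quantities that define the convergence of dense graphs to
\textit{graphons} \cite{Lovasz}. Hence, this description of $k$-WL still makes
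sense in the limit. Greb\'ik and Rocha \cite{GR} developed the resulting theory
for $k=1$, and B\"oker \cite{Boeker} developed it for all $k$. They proved that
the classical characterizations by colorings, stable partitions, and linear
equations have graphon versions and that these remain equivalent.

In this paper, we ask whether the theory for graphons is the limit of the theory
for graphs. Is every pair of indistinguishable graphons a limit of pairs of
indistinguishable graphs? For $k=1$, this was the main question of Greb\'ik and
Rocha, and Hladk\'y and Hng \cite{HH} answered it positively. We show that the
answer is negative for every $k \ge 2$, and that no increase of the dimension on
the graphon side repairs this. On a large class of graphons, the hierarchy for
the approximating graphs collapses to its second level, while on the same class,
no fixed level suffices for the graphons themselves.

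\subsection{Finite Graphs}

Graphs are finite and simple unless we call them multigraphs. The algorithm
$2$-WL first colors each pair $(x,y)$ of vertices according to whether $x$ and
$y$ are equal, adjacent, or neither. It then repeatedly replaces the color
$c(x,y)$ by
\[
  \bigl(c(x,y),\ \{\!\!\{(c(x,z),c(z,y)) \mid z \in V(G)\}\!\!\}\bigr),
\]
where the double braces denote a multiset. For general $k$, one colors $k$-tuples
in a similar way. We use the non-oblivious convention, in which $1$-WL is
equivalent to color refinement, and write $G \equiv_k H$ if $k$-WL produces the
same multiset of colors on $G$ and $H$ in every round. By a theorem of
Dvo\v{r}\'ak \cite{Dvorak}, see also \cite{DGR}, we have $G \equiv_k H$ if and
only if $\hom(F,G) = \hom(F,H)$ for every graph $F$ of treewidth at most $k$. For
$k \neq 2$, this is all that we use about the algorithm.

\subsection{Graphons and Homomorphism Densities}

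A \textit{graphon} on a standard Borel probability space $(X,\mu)$ is a symmetric
measurable function $U \colon X \times X \to [0,1]$. We regard a graph as a
graphon on its vertex set with the uniform measure. The \textit{homomorphism
density} of a multigraph $F$ in $U$ is
\[
  t(F,U) \coloneqq \int_{X^{V(F)}} \prod_{ij \in E(F)} U(x_i,x_j)\,
  d\mu^{\otimes V(F)}(\bar x).
\]
The graphon $U$ defines the compact self-adjoint operator
$(T_U f)(x) \coloneqq \int U(x,y) f(y)\,d\mu(y)$ on $L^2(X,\mu)$. When we speak
of eigenvalues and eigenfunctions of $U$, we mean those of $T_U$.

The \textit{cut norm} of a bounded measurable $K \colon X \times X \to \R$ is
$\norm{K}_\square \coloneqq \sup_{S,T} \abs{\int_{S \times T} K}$. The
\textit{cut distance} $\cut(U,W)$ is the infimum of the cut norm of the
difference over all pullbacks of $U$ and $W$ along measure-preserving maps
defined on $[0,1]$. Convergence of graphs and graphons always refers to $\cut$.
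We use the following facts from \cite[Chapters 8--11]{Lovasz}. Two graphons have
cut distance zero if and only if they have the same densities of all graphs, and
they are then called \textit{weakly isomorphic}. Identifying weakly isomorphic
graphons yields a compact metric space $\mathcal{W}$ in which the graphs are
dense. Finally, $\abs{t(F,U)-t(F,W)} \le \abs{E(F)} \cdot \cut(U,W)$ holds for
every graph $F$.

Following \cite{Boeker}, we call $U$ and $W$ \textit{$k$-WL indistinguishable} if
$t(F,U)=t(F,W)$ for every multigraph $F$ of treewidth at most $k$, and
\textit{simply $k$-WL indistinguishable} if this holds for the simple graphs
among them. We compare these notions with the following one.

\begin{definition}
Let $k \ge 1$. Two graphons $U$ and $W$ are \emph{$k$-WL approximable} if there
are graphs $G_n \equiv_k H_n$ with $G_n \to U$ and $H_n \to W$.
\end{definition}

Since densities of graphs are continuous, $k$-WL approximable graphons are simply
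$k$-WL indistinguishable. Our subject is the converse.

\subsection{Approximation of Fractionally Isomorphic Graphons}

Simply $1$-WL indistinguishable graphons are called \textit{fractionally
isomorphic}. For them, the converse was posed in \cite[Question~3.2]{GR} and
proved by Hladk\'y and Hng, who sample random graphs and then correct their
degrees.

\begin{theorem}[\cite{HH}]\label{th:HH}
Fractionally isomorphic graphons are $1$-WL approximable.
\end{theorem}

This has a useful consequence for graph parameters. Call a function
$f \colon \mathcal{W} \to \R$ \textit{$k$-WL invariant} if $f(G)=f(H)$ for all
\emph{finite graphs} with $G \equiv_k H$. By Theorem~\ref{th:HH}, a continuous
$1$-WL invariant function is constant on fractional isomorphism classes of
graphons. By the Stone-Weierstrass Theorem, it is therefore a uniform limit of
linear combinations of forest densities. So the continuous parameters that color
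refinement determines are exactly those that can be estimated from forest
densities, with an error that does not depend on the order of the graph.

\subsection{Approximation of Weisfeiler-Leman Indistinguishable Graphons}

Our main theorem states that both Theorem~\ref{th:HH} and its consequence fail in
every higher dimension.

\begin{theorem}\label{th:main}
Let $k \ge 2$. There are graphons $U$ and $W$ with the following properties:
\begin{enumerate}
  \item $t(F,U)=t(F,W)$ for every multigraph $F$ of treewidth at most $k$.
  \item There is an $\varepsilon>0$ such that $2$-WL distinguishes all graphs $G$
    and $H$ with $\cut(G,U) \le \varepsilon$ and $\cut(H,W) \le \varepsilon$.
  \item There is a Lipschitz continuous $2$-WL invariant function
    $f \colon \mathcal{W} \to [-1,1]$ with $f(U)=1$ and $f(W)=-1$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{th:HH}, the dimension $2$ in (2) and (3) cannot be lowered. In
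terms of finite graphs, let $G_n \to U$ and $H_n \to W$ have the same order. Then
the difference of their densities tends to zero for every graph of treewidth at
most $k$. Still, one has to edit a positive fraction of all vertex pairs to make
$G_n$ and $H_n$ indistinguishable even by $2$-WL. Property (3) gives the
following.

\begin{corollary}\label{co:parameter}
There is a continuous $2$-WL invariant function $f \colon \mathcal{W} \to \R$
such that, for no $k$, the restriction of $f$ to finite graphs is a uniform limit
of linear combinations of densities of graphs of treewidth at most $k$.
\end{corollary}

In contrast, a single density $t(F,\cdot)$ is $k$-WL invariant only if $F$ has
treewidth at most $k$ \cite{Neuen}. Theorem~\ref{th:main} rests on a general
positive result about $2$-WL, which needs only one assumption on the limit.

\begin{definition}
A graphon $U$ on $(X,\mu)$ has the \emph{unique continuation property} if there
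is a set $X_0 \subseteq X$ of positive measure such that every eigenfunction of
$U$ with a non-zero eigenvalue is non-zero almost everywhere on $X_0$.
\end{definition}

\begin{example}
In both of the following cases, we can take $X_0 = X$, since a non-zero analytic
function on a connected manifold vanishes only on a null set.
\begin{enumerate}
  \item $X$ is a compact connected analytic manifold, $\mu$ is absolutely
    continuous, and $U$ is analytic. Then every eigenfunction
    $\varphi = \lambda^{-1} T_U \varphi$ is analytic.
  \item A compact connected Lie group acts transitively on $X$ and preserves
    $\mu$ and $U$. Then the eigenspaces of non-zero eigenvalues are
    finite-dimensional representations and consist of analytic functions. This
    includes the graphon that joins two points of a sphere of positive dimension
    if their distance is below a threshold.
\end{enumerate}
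\end{example}

\begin{theorem}\label{th:rigidity}
Let $U$ be a graphon with the unique continuation property. If $G_n \to U$ and
$H_n \equiv_2 G_n$, then $H_n \to U$.
\end{theorem}

The sequence $(G_n)_n$ is arbitrary here. We assume neither randomness nor
symmetry, and the multiplicities of the eigenvalues of $U$ may be unbounded. The
graphons of the second example are regular, so Theorem~\ref{th:HH} shows that
$1$-WL would not suffice. For such a $U$ and every $k \ge 2$,
Theorem~\ref{th:rigidity} determines the $k$-WL approximable pairs $(U,W)$
completely: $W$ has to be weakly isomorphic to $U$.

The graphons of Theorem~\ref{th:main} have finite rank, and their eigenvalues
other than $0$ and $1/2$ have multiplicity $k+1$. Our last result shows that
multiple eigenvalues are necessary.

\begin{theorem}\label{th:simple}
Let $k \ge 2$, and let $U$ and $W$ be simply $k$-WL indistinguishable graphons.
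If all non-zero eigenvalues of $U$ are simple, then $U$ and $W$ are $k$-WL
approximable.
\end{theorem}

\subsection{Overview and Further Remarks}

Section~\ref{sec:prelim} collects tools on coherent algebras, eigenspaces, and
bi-labeled graphs. Theorem~\ref{th:rigidity} is proved in
Section~\ref{sec:rigidity}, Theorem~\ref{th:main} and
Corollary~\ref{co:parameter} in Section~\ref{sec:twisted}, and
Theorem~\ref{th:simple} in Section~\ref{sec:simple}. The proof of
Theorem~\ref{th:main} has three parts:
\begin{itemize}
  \item We replace the group of order two in the construction of Cai, F\"urer,
    and Immerman \cite{CFI} by the orthogonal group $O(k+1)$, and we add vertices
    that hold one unit vector for every edge of the base graph. Any $k$ vectors
    in $\R^{k+1}$ are fixed by a reflection, so the twist of the construction
    stays hidden from $k$-WL (Section~\ref{sec:densities}).
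  \item The added vertices give the graphons the unique continuation property. A
    finite graph cannot imitate their continuous symmetry. Given one typical
    vertex, $2$-WL locates any other vertex in an eigenspace up to boundedly many
    choices (Section~\ref{sec:valencies}), and a second typical vertex removes
    this ambiguity (Section~\ref{sec:alignment}).
  \item No third graphon is $2$-WL indistinguishable from the two that we
    construct (Section~\ref{sec:class}). This allows us to define the function
    $f$.
\end{itemize}

Several of these ideas have a history. Turing \cite{Turing} showed that
non-abelian compact connected Lie groups cannot be approximated by finite groups,
and Gelander \cite{Gelander} determined the limits of finite homogeneous metric
spaces. The obstruction there is Jordan's theorem on finite linear groups. The
colorings of $2$-WL need not come from a group, so we use a packing argument
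instead. Bounding valencies by packings in an eigenspace goes back at least to
Godsil \cite{Godsil}. Our alignment lemma is a probabilistic version of arguments
for coherent configurations with small valencies and small indistinguishing
number \cite{MP,PoVa}. The parity argument in Section~\ref{sec:densities} adapts
those for finite graphs in \cite{Roberson,Neuen}.

Theorem~\ref{th:rigidity} may be compared with two other lines of work. Finite
point sets in $\R^d$ are determined exactly by $(d-1)$-WL \cite{DelleRose}; we
obtain an approximate conclusion with a dimension that does not depend on $d$.
For the edit distance in place of the cut distance, a dimension logarithmic in
the order suffices to distinguish graphs that are far apart \cite{Dahan}, and it
is necessary in general \cite{PiVe}. Approximation theorems for graph neural
networks on graphons are proved in \cite{BLHVM,HJ}.
Corollary~\ref{co:parameter} limits such theorems: if a model is continuous and
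constant on $k$-WL classes of graphons, then it cannot uniformly approximate all
continuous $2$-WL invariant parameters, however large the fixed $k$ is.

B\"oker \cite{Boeker} asked for a $k$-WL distance that induces the topology of
treewidth-$k$ densities. A natural candidate is the largest pseudometric on
graphs that is bounded by $\cut$ and vanishes on pairs with $G \equiv_k H$.
Theorem~\ref{th:main} rules it out for $k \ge 2$. A positive multiple of
$\abs{f(G)-f(H)}$ is such a pseudometric, so the candidate keeps graphs converging
to $U$ away from graphs converging to $W$.

Our proof does not give an explicit $\varepsilon$. We also do not characterize
the $k$-WL approximable pairs that are covered by neither
Theorem~\ref{th:rigidity} nor Theorem~\ref{th:simple}. In particular, we do not
know whether $k$-WL approximability is transitive for $k \ge 2$.

\section{Preliminaries}\label{sec:prelim}

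Section~\ref{sec:coherent} recalls the algebraic form of $2$-WL, for which we
refer to \cite{CP}. Sections~\ref{sec:eigenspaces} and~\ref{sec:bilabeled}
describe how eigenspaces behave under convergence and under indistinguishability.
Section~\ref{sec:invariant} gives a criterion for a measure to be uniform.

\subsection{Coherent Algebras}\label{sec:coherent}

A \textit{coherent algebra} on a finite set $V$ is a linear space $\A$ of real
$V \times V$ matrices that contains the identity and the all-one matrix and is
closed under transposition, the matrix product, and the entrywise product
$\odot$. Give two pairs the same \textit{color} if every matrix in $\A$ has the
same entry at both, and let $c(x,y)$ denote the color of $(x,y)$. Then $\A$
consists of all matrices that are constant on the color classes. If
$c(x,y)=c(x',y')$, then the following hold:
\begin{itemize}
  \item[(C1)] We have $x=y$ if and only if $x'=y'$. Moreover,
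    $c(y,x)=c(y',x')$, $c(x,x)=c(x',x')$, and $c(y,y)=c(y',y')$.
  \item[(C2)] There is a bijection $\pi$ with $c(x,z)=c(x',\pi z)$ and
    $c(y,z)=c(y',\pi z)$ for every $z$.
\end{itemize}
A \textit{fiber} is a maximal set of points $x$ with the same color $c(x,x)$. The
set $[y]_x \coloneqq \{z \mid c(x,z)=c(x,y)\}$ lies in the fiber of $y$. Its size
$n(x,y)$, the \textit{valency}, depends only on $c(x,y)$. By (C2) and by double
counting, respectively,
\begin{equation}\label{eq:valency}
  n(x,z) \le n(x,y)\, n(y,z), \qquad\text{and}\qquad
  n(x,y)=n(y,x) \text{ if $x$ and $y$ lie in the same fiber.}
\end{equation}

The stable $2$-WL coloring of a graph is the coloring of a coherent algebra that
contains the adjacency matrix. Let $G \equiv_2 H$, and take the colorings after
sufficiently many rounds. Then $G$ and $H$ have the same order and the same
colors, and (C1) and (C2) also hold if one of the two pairs is taken from $G$ and
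the other from $H$. It follows by induction that the entries of each power of the
adjacency matrix are the same function of the color in both graphs. In
particular, $G$ and $H$ have the same spectrum.

\subsection{Convergence of Eigenspaces}\label{sec:eigenspaces}

We represent a $d$-dimensional subspace of $L^2(X,\mu)$ by a map
$\varphi \colon X \to \R^d$ whose coordinates form an orthonormal basis of it.
Then $\int \varphi\varphi^{\top} d\mu$ is the identity matrix, and
$\ip{\varphi(x)}{\varphi(y)}$ is the kernel of the orthogonal projection onto the
subspace. The next lemma is well known, cf.\ \cite{Szegedy}.

\begin{lemma}\label{le:spectral}
Let $U$ be a graphon on $[0,1]$, let $G_n \to U$, and let $\gamma>0$. Let
$\lambda_1,\dots,\lambda_\ell$ be the distinct eigenvalues of $U$ of absolute
value greater than $\gamma$, and let $\varphi_j \colon [0,1] \to \R^{d_j}$
represent the eigenspace of $\lambda_j$. There are measure-preserving maps
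$\iota_n \colon [0,1] \to V(G_n)$ and disjoint intervals $I_1,\dots,I_\ell$ such
that, for large $n$,
\begin{enumerate}
  \item the eigenvalues of $T_{G_n}$ in $I_j$ are $\lambda_j+o(1)$, and those
    outside all the intervals have absolute value at most $\gamma+o(1)$, and
  \item the sum of the eigenspaces of the eigenvalues in $I_j$ is represented by
    a map $\psi_{n,j} \colon V(G_n) \to \R^{d_j}$ with
    $\psi_{n,j} \circ \iota_n \to \varphi_j$ in $L^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\iota_n$ such that the pullback $U_n$ of $G_n$ satisfies
$\norm{U_n-U}_\square \to 0$ \cite[Theorem~8.13]{Lovasz}. For a symmetric $K$
with $\abs{K} \le 1$, we have $\norm{T_K}^4 \le t(C_4,K) \le 4\norm{K}_\square$
\cite[Lemma~8.12]{Lovasz}. Hence, $T_{U_n} \to T_U$ in operator norm. Take
disjoint closed intervals $I_j$ centered at $\lambda_j$ that contain no other
point of the spectrum of $T_U$. Norm convergence gives (1), and it implies that
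the spectral projections for $I_j$ converge in norm. In particular, they
eventually have rank $d_j$. Apply them to the coordinates of $\varphi_j$ and
orthonormalize. This gives (2), since eigenfunctions of $U_n$ with non-zero
eigenvalue are pullbacks of eigenfunctions of $G_n$.
\end{proof}

\subsection{Bi-Labeled Graphs and Matched Kernels}\label{sec:bilabeled}

Consider a graph $P$ with two distinct non-adjacent labeled vertices $a$ and $b$.
For a graphon $U$, let $P^U(x,y)$ be the integral in the definition of $t(P,U)$
with $x_a=x$ and $x_b=y$ held fixed. Let $\mathcal{P}$ be the smallest class of
such bi-labeled graphs that contains the edgeless graph on $\{a,b\}$ and all
$a$--$b$ paths of length at least two and that is closed under parallel
composition, series composition, and swapping the labels. On kernels, these
operations are the pointwise product, the composition
$\int K(x,z)L(z,y)\,d\mu(z)$, and transposition. Every $P \in \mathcal{P}$ is
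simple, and $P+ab$ has treewidth at most two. This follows by induction: for a
parallel composition, we glue two such graphs along the edge $ab$, and for a
series composition, we glue them onto two edges of a triangle.

An \textit{expression} is a formal linear combination of members of
$\mathcal{P}$. Fix two graphons $U$ and $W$. Two bounded kernels $K$ and $K'$ on
their respective spaces are \textit{matched} if there are expressions $K_n$ such
that $K_n^U \to K$ and $K_n^W \to K'$ in $L^2$ and both sequences are uniformly
bounded. Linear combinations, pointwise products, compositions, and transposes of
matched kernels are matched. We regard a function of one variable as a kernel
that ignores the other variable. Integrating out a variable is a composition with
the constant kernel $1$, so it preserves being matched. The use of paths in the
next lemma follows Lov\'asz and Szegedy \cite{LS}.

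\begin{lemma}\label{le:matched}
Let $k \ge 2$, and let $U$ and $W$ be simply $k$-WL indistinguishable. Then,
\begin{enumerate}
  \item if $F$ is a graph of treewidth at most $k$ with oriented edges, and
    $K_{ij}$ and $K'_{ij}$ are matched for every edge $ij$, we have
    $\int \prod_{ij} K_{ij}(x_i,x_j) = \int \prod_{ij} K'_{ij}(x_i,x_j)$,
  \item if $K_i$ and $K_i'$ are matched for $i \in [\ell]$, the tuples $(K_i)_i$
    and $(K'_i)_i$ have the same distribution, and $h(K_1,\dots,K_\ell)$ and
    $h(K'_1,\dots,K'_\ell)$ are matched for every bounded Borel function $h$, and
  \item $U$ and $W$ have the same non-zero eigenvalues with the same
    multiplicities, and the projection kernels of corresponding eigenspaces are
    matched.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Replacing every edge of $F$ by a member of $\mathcal{P}$ gives a simple
graph of treewidth at most $k$. This proves the claim for expressions, and it
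passes to bounded $L^2$-limits.

(2): By (1) for a single edge, the two bounded tuples have the same moments and
hence the same distribution. In $L^2$ of this distribution, approximate $h$ by
continuous functions bounded by $\sup \abs{h}$. Approximate these uniformly by
polynomials on a cube that contains the values of all expressions used for the
$K_i$ and $K'_i$. Substituting sufficiently late terms of these sequences of
expressions into the polynomials gives the required sequence.

(3): The density of the cycle of length $\ell \ge 3$ is the sum of the $\ell$th
powers of the eigenvalues, and these sums determine the non-zero eigenvalues with
their multiplicities. Fix such an eigenvalue $\lambda$. It is an isolated point
of the set formed by the eigenvalues and $0$. So there are polynomials $p_n$ that
converge uniformly on this set to $\lambda^{-2}\one_{\{\lambda\}}$. The kernel of
$T_U\, p_n(T_U)\, T_U$ is given by a linear combination of paths of length at
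least two. It equals $\ip{U(x,\cdot)}{p_n(T_U)U(y,\cdot)}$ and therefore
converges uniformly to the projection kernel. The same holds for $W$.
\end{proof}

By (2), an identity between kernels that holds almost everywhere carries over to
kernels matched with them.

\subsection{Invariant Measures}\label{sec:invariant}

We need the equality case of Sidel'nikov's inequality \cite{Sidelnikov} in the
following form.

\begin{lemma}\label{le:design}
Let $\Sigma \subseteq \R^N$ be an orbit of a compact group of orthogonal maps,
let $\sigma$ be the invariant probability measure on $\Sigma$, and let $\nu$ be
any Borel probability measure on $\Sigma$. If $\ip{a}{b}$ has the same
distribution under $\nu \otimes \nu$ as under $\sigma \otimes \sigma$, then
$\nu=\sigma$.
\end{lemma}
\begin{proof}
Fix $\ell \ge 1$ and consider the tensors $M_\nu \coloneqq \int a^{\otimes \ell}
d\nu(a)$ and $M_\sigma \coloneqq \int a^{\otimes \ell} d\sigma(a)$. We have
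$\norm{M_\nu}^2 = \iint \ip{a}{b}^\ell d\nu\, d\nu = \norm{M_\sigma}^2$. The
function $a \mapsto \ip{a^{\otimes \ell}}{M_\sigma}$ is invariant and hence
constant on $\Sigma$, so $\ip{M_\nu}{M_\sigma} = \norm{M_\sigma}^2$. Therefore,
$\norm{M_\nu-M_\sigma}^2=0$. Thus $\nu$ and $\sigma$ have the same moments, and
they are equal since $\Sigma$ is compact.
\end{proof}

\section{Weisfeiler-Leman and Convergent Graph Sequences}\label{sec:rigidity}

In this section, we prove Theorem~\ref{th:rigidity}. The first two subsections
are about finite objects. Section~\ref{sec:valencies} bounds the valencies of a
coherent algebra in terms of the dimension of a Euclidean representation, and
Section~\ref{sec:alignment} uses this bound to align two indistinguishable
graphs. We pass to the limit in Section~\ref{sec:rigidityProof}.

\subsection{Valencies}\label{sec:valencies}

Let $\A$ be a coherent algebra on $V$. A \textit{representation} of $\A$ is a map
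$\psi \colon V \to \R^d$ such that $\ip{\psi(x)}{\psi(y)}$ depends only on
$c(x,y)$. The set
\[
  D(x,y) \coloneqq \psi([y]_x)
\]
contains the positions of all points that look like $y$ when seen from $x$. It
can be large, as when $\psi(x)$ is a pole of a sphere and $D(x,y)$ is a regular
polygon on the equator. We show that this happens only for special positions of
$\psi(x)$. It is important that the bound does not depend on the number or the
sizes of the fibers.

\begin{lemma}\label{le:valency}
For every $d \ge 1$, there is a constant $C=C(d) \ge 1$ with the following
property. For every representation $\psi \colon V \to \R^d$ of a coherent
algebra, there are at most $C$ proper subspaces of $\R^d$ such that
$\abs{D(x,y)} \le C$ holds for all $x,y \in V$ with $\psi(x)$ outside these
subspaces.
\end{lemma}
\begin{proof}
\textit{Step 1: Reduction to point sets.} Let $\bar\A$ be the set of matrices $B$
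on $\psi(V)$ for which $(B(\psi(x),\psi(y)))_{x,y}$ lies in $\A$. The distance
$\norm{\psi(x)-\psi(y)}$ depends only on $c(x,y)$. Hence, $\bar\A$ contains the
identity, and $s(z) \coloneqq \abs{\psi^{-1}(\psi(z))}$ depends only on $c(z,z)$.
The formula
\[
  (BB')(\psi(x),\psi(y)) = \sum_{z \in V} \frac{1}{s(z)}\,
  B(\psi(x),\psi(z))\, B'(\psi(z),\psi(y))
\]
shows that $\bar\A$ is closed under the matrix product. The other closure
properties are clear, so $\bar\A$ is a coherent algebra. It contains the Gram
matrix of $\psi(V)$, and $D(x,y)$ is contained in the set $[\psi(y)]_{\psi(x)}$
formed in $\bar\A$. We may thus assume that $V \subseteq \R^d$ and that $\psi$ is
the inclusion. Then $\abs{D(x,y)}=n(x,y)$.

\textit{Step 2: Projections of classes.} We claim the following for all
$x,y \in V$.
\begin{equation}\label{eq:projection}
  \begin{minipage}{0.82\textwidth}
  If $S \subseteq V$ satisfies $n(x,s) \le N$ for all $s \in S$, where $N \ge 1$,
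  then the orthogonal projection of $[y]_x$ to the span of $S$ has at most $N^d$
  elements.
  \end{minipage}
\end{equation}
Let $s \in S$ and $z \in [y]_x$. By (C2) for the pairs $(x,z)$ and $(x,y)$, there
is an $s' \in [s]_x$ with $c(y,s')=c(z,s)$. So $\ip{z}{s}=\ip{y}{s'}$ takes at
most $N$ values as $z$ ranges over $[y]_x$. The claim follows by letting $s$
range over a basis of the span that is contained in $S$.

\textit{Step 3: A gap in the valencies.} Put
\[
  K \coloneqq \bigl\lceil (1+4\sqrt d)^{d^2} \bigr\rceil, \qquad
  N_0 \coloneqq 1, \qquad N_{i+1} \coloneqq K N_i^{2d^2}, \qquad
  N_* \coloneqq N_d^d.
\]
Fix a fiber $Y$ and a point $x \in Y$, and let $L_i$ be the span of all $y \in Y$
with $n(x,y) \le N_i$. These subspaces increase with $i$, so $L_i=L_{i+1}$ for
some $i \le d$. If $y \in Y$ has $n(x,y) \le N_{i+1}$, then all of $[y]_x$ lies
in $L_{i+1}=L_i$, and \eqref{eq:projection} yields $n(x,y) \le N_i^d$. Put
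$N_Y \coloneqq N_i^d \le N_*$. Every color in $Y \times Y$ occurs on a pair with
first entry $x$. Hence,
\begin{equation}\label{eq:gap}
  n(y,z) \le K N_Y^{2d} \implies n(y,z) \le N_Y \qquad\text{for all } y,z \in Y.
\end{equation}
Write $y \approx z$ if $y$ and $z$ lie in a common fiber $Y$ and
$n(y,z) \le N_Y$. By \eqref{eq:valency} and \eqref{eq:gap}, this is an
equivalence relation. Its $\{0,1\}$-matrix $B$ lies in $\A$.

\textit{Step 4: Subspaces.} Let $P_x$ be the orthogonal projection onto the span
of the $\approx$-class of $x$, and let $\Delta(x,y)$ be the Frobenius norm of
$P_x-P_y$. We show that $\Delta(x,y)$ depends only on $c(x,y)$. Let $\Gamma$ be
the Gram matrix of $V$, and let $Q$ be the Moore-Penrose inverse of the symmetric
matrix $B \odot \Gamma$. It is a polynomial in $B \odot \Gamma$, so it lies in
$\A$ and is block diagonal with respect to $\approx$. The usual formula for the
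projection onto the span of a family of vectors reads
$P_x = \sum_{y,z \approx x} Q(y,z)\, y z^{\top}$. Therefore,
\[
  \tr(P_x P_{x'}) = \sum_{y \approx x} \sum_{z' \approx x'}
  (Q\Gamma Q)(y,z')\, \Gamma(y,z')
  = \bigl(B\,((Q\Gamma Q) \odot \Gamma)\,B\bigr)(x,x').
\]
The matrix on the right lies in $\A$. By (C1), also
$\Delta(x,x')^2 = \tr(P_xP_x)+\tr(P_{x'}P_{x'})-2\tr(P_xP_{x'})$ depends only on
$c(x,x')$.

Now suppose that $\Delta(x,y)<1$ and that $P_z$ takes at most $K$ values for
$z \in [y]_x$. For each such $z$, we have $\Delta(x,z)<1$. So $P_x$ is injective
on the range of $P_z$: a non-zero $v$ in this range with $P_xv=0$ would satisfy
$\norm{v}=\norm{(P_z-P_x)v}<\norm{v}$. Since $z$ lies in the range of $P_z$, it
is determined by $P_z$ and $P_xz$. By \eqref{eq:projection}, we obtain
\begin{equation}\label{eq:close}
  n(x,y) \le K N_Y^d, \qquad\text{where $Y$ is the fiber of $x$.}
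\end{equation}

\textit{Step 5: Packing.} By comparing volumes, a ball of radius $R$ in
$\R^{d \times d}$ contains at most $(1+2R/\rho)^{d^2}$ points of pairwise
distance at least $\rho$. Suppose that, in some fiber $Y$, the smallest positive
value $\rho$ of $\Delta$ is less than $1$, and let $x,y \in Y$ attain it. The
distinct projections $P_z$ for $z \in [y]_x$ have distance $\rho$ from $P_x$ and
pairwise distance at least $\rho$. So there are at most $3^{d^2} \le K$ of them.
By \eqref{eq:close} and \eqref{eq:gap}, we get $x \approx y$ and hence
$P_x=P_y$, a contradiction.

Thus distinct projections in a fiber have distance at least $1$. As they have
norm at most $\sqrt d$, there are at most $K$ of them in each fiber. Since
$[y]_x$ lies in a single fiber, \eqref{eq:close} now applies to all $x,y \in V$
with $\Delta(x,y)<1$ and yields $n(x,y) \le M \coloneqq K N_*^d$.

Finally, choose a maximal family of projections $P_x$ of pairwise distance at
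least $1/2$. It has at most $K$ members, and every $P_x$ has distance less than
$1/2$ from one of them. Hence, $V$ can be partitioned into at most $K$ parts such
that $\Delta(x,y)<1$, and therefore $n(x,y) \le M$, holds within each part. As
the exceptional subspaces, we take the spans of the parts that do not span
$\R^d$. If $x$ lies in none of them, then its part spans $\R^d$, and
\eqref{eq:projection} gives $n(x,y) \le M^d$ for every $y \in V$. The lemma
follows with $C \coloneqq M^d \ge K$.
\end{proof}

\subsection{Aligning Indistinguishable Graphs}\label{sec:alignment}

Let $G \equiv_2 H$. For every pair $(x,y) \in V(G)^2$, fix a pair
$(x',y') \in V(H)^2$ of the same color and a bijection
$\pi_{xy} \colon V(G) \to V(H)$ as in (C2). Two maps
$\psi \colon V(G) \to \R^d$ and $\psi' \colon V(H) \to \R^d$ are
\textit{compatible} if $\ip{\psi(u)}{\psi(v)}=\ip{\psi'(u')}{\psi'(v')}$ holds
whenever $c(u,v)=c(u',v')$. In this case, $\psi$ is a representation of the
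coherent algebra of $G$. The bijections $\pi_{xy}$ are chosen without reference
to $\psi$, so the following lemma can be used for several pairs of maps at once.

\begin{lemma}\label{le:alignment}
Let $G \equiv_2 H$, and let $\psi$ and $\psi'$ be compatible maps to $\R^d$. Let
$\nu$ be a probability measure on $V(G)$ with $\nu(\psi^{-1}(L)) \le \eta$ for
every proper subspace $L$ of $\R^d$. Fix $z \in V(G)$, and draw $x$, $y$, and $s$
independently from $\nu$. Then,
\begin{equation}\label{eq:aligned}
  \ip{\psi(z)}{\psi(s)} = \ip{\psi'(\pi_{xy} z)}{\psi'(\pi_{xy} s)}
\end{equation}
holds with probability at least $1-4C(d)^2\eta$.
\end{lemma}
\begin{proof}
Let $C \coloneqq C(d)$, and consider the following events:
\begin{itemize}
  \item[(a)] $\abs{D(x,z)} \le C$ and $\abs{D(y,z)} \le C$.
  \item[(b)] $\ip{p}{\psi(y)} \neq \ip{\psi(z)}{\psi(y)}$ for every
    $p \in D(x,z)$ other than $\psi(z)$.
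  \item[(c)] $\ip{p}{\psi(s)} \neq \ip{q}{\psi(s)}$ for all $p \in D(x,z)$ and
    $q \in D(y,z)$ with $p \neq q$.
\end{itemize}
By Lemma~\ref{le:valency}, (a) fails with probability at most $2C\eta$. For fixed
$x$ with $\abs{D(x,z)} \le C$, (b) fails only if $\psi(y)$ lies in one of at most
$C$ hyperplanes. For fixed $x$ and $y$ satisfying (a), (c) fails only if
$\psi(s)$ lies in one of at most $C^2$ hyperplanes. So all three events hold with
probability at least $1-4C^2\eta$. We show that they imply \eqref{eq:aligned}.

Let $z' \coloneqq \pi_{xy}z$ and $s' \coloneqq \pi_{xy}s$. The pairs $(x',s')$
and $(x,s)$ have the same color. By (C2), there is a $w \in V(G)$ with
$c(x,w)=c(x',z')=c(x,z)$ and $c(s,w)=c(s',z')$. Then $p \coloneqq \psi(w)$ lies
in $D(x,z)$ and satisfies $\ip{p}{\psi(s)}=\ip{\psi'(z')}{\psi'(s')}$. The same
argument with $y$ in place of $x$ gives a $q \in D(y,z)$ with
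$\ip{q}{\psi(s)}=\ip{\psi'(z')}{\psi'(s')}$. By (c), we have $p=q$. Every element
of $D(y,z)$ has the same inner product with $\psi(y)$ as $\psi(z)$, so (b) yields
$p=\psi(z)$. This is \eqref{eq:aligned}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rigidity}}\label{sec:rigidityProof}

\begin{proof}[Proof of Theorem~\ref{th:rigidity}]
Pulling $U$ back to $[0,1]$ preserves the unique continuation property, so we
assume that $U$ is defined on $[0,1]$. Fix $\gamma>0$, and take $\lambda_j$,
$\varphi_j$, $I_j$, $\iota_n$, and $\psi_{n,j}$ from Lemma~\ref{le:spectral}. The
graph $H_n$ has the same spectrum as $G_n$. Let
$\psi'_{n,j} \colon V(H_n) \to \R^{d_j}$ represent the sum of its eigenspaces for
the eigenvalues in $I_j$. The corresponding projections $\Pi_{n,j}$ for $G_n$ and
$\Pi'_{n,j}$ for $H_n$ are given by the same polynomial in the two adjacency
matrices. Hence, $\psi_{n,j}$ and $\psi'_{n,j}$ are compatible. By
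Lemma~\ref{le:spectral}~(1),
\begin{equation}\label{eq:truncation}
  \Bigl\lVert T_{G_n}-\sum_j \lambda_j \Pi_{n,j} \Bigr\rVert \le \gamma+o(1)
  \qquad\text{and}\qquad
  \Bigl\lVert T_{H_n}-\sum_j \lambda_j \Pi'_{n,j} \Bigr\rVert \le \gamma+o(1).
\end{equation}

Let $X_0$ witness the unique continuation property, and let $\nu_n$ be the
push-forward via $\iota_n$ of the uniform probability measure on $X_0$. Let
$\eta_n$ be the maximum of $\nu_n(\psi_{n,j}^{-1}(L))$ over all $j$ and all
proper subspaces $L$. We claim that $\eta_n \to 0$. Otherwise, along a
subsequence, there are a fixed $j$ and unit vectors $a_n \to a$ such that
$\ip{a_n}{\psi_{n,j} \circ \iota_n}$ vanishes on a subset of $X_0$ whose measure
is bounded away from zero. These functions converge in $L^2$ to the eigenfunction
$\ip{a}{\varphi_j}$. This is impossible, as that function is non-zero almost
everywhere on $X_0$.

Apply Lemma~\ref{le:alignment} for every $j$, and average over $z$. We obtain
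vertices $x$ and $y$ such that the bijection $\pi_n \coloneqq \pi_{xy}$ has the
following property. If $z$ is uniform and $s$ is drawn independently from
$\nu_n$, then \eqref{eq:aligned} fails for some $j$ with probability at most
$\theta_n \coloneqq 4\eta_n \sum_j C(d_j)^2$, and $\theta_n \to 0$. We identify
$V(H_n)$ with $V(G_n)$ via $\pi_n$.

Fix $j$, and abbreviate $\psi \coloneqq \psi_{n,j}$,
$\psi' \coloneqq \psi'_{n,j}$, and $d \coloneqq d_j$. Call $s$ \textit{typical}
if \eqref{eq:aligned} fails for at most a $\sqrt{\theta_n}$-fraction of all $z$.
By Markov's inequality, the typical vertices have $\nu_n$-measure at least
$1-\sqrt{\theta_n}$, which exceeds $\eta_n$ for large $n$. So there are typical
vertices $s_1,\dots,s_d$ whose images under $\psi$ form a basis of $\R^d$. Define
the linear map $Q_n$ by $\ip{Q_n a}{\psi(s_i)}=\ip{a}{\psi'(s_i)}$ for all
$a \in \R^d$ and $i \in [d]$. Then
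\[
  \psi(z)=Q_n\psi'(z)
\]
holds for all $z$ in a set $Z_n$ of uniform measure at least
$1-d\sqrt{\theta_n}$.

It remains to see that $Q_n$ is almost orthogonal. By (C1) and (C2), the
bijection $\pi_n$ preserves the colors $c(z,z)$, so
$\norm{\psi(z)}=\norm{\psi'(z)}$ for every $z$. The functions
$\norm{\psi \circ \iota_n}^2$ converge in $L^1$ and are thus uniformly
integrable. Hence, the restrictions of $\psi$ and $\psi'$ to the complement of
$Z_n$ tend to zero in $L^2$. Consequently, both
\[
  B_n \coloneqq \E\bigl[\one_{Z_n}\psi\psi^{\top}\bigr]
  \qquad\text{and}\qquad
  B'_n \coloneqq \E\bigl[\one_{Z_n}\psi'\psi'^{\top}\bigr]
\]
tend to the identity matrix, where the expectation is over a uniform vertex.
Since $B_n=Q_nB'_nQ_n^{\top}$, the matrix
$O_n \coloneqq B_n^{-1/2}Q_n(B'_n)^{1/2}$ is orthogonal, and
$\norm{Q_n-O_n} \to 0$. It follows that $\psi-O_n\psi' \to 0$ in $L^2$. The map
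$O_n\psi'$ represents the same subspace as $\psi'$, so
$\norm{\Pi_{n,j}-\Pi'_{n,j}} \to 0$.

This holds for every $j$ with the same bijection. The cut norm is at most the
operator norm, so \eqref{eq:truncation} yields
$\cut(G_n,H_n) \le \norm{T_{G_n}-T_{H_n}} \le 2\gamma+o(1)$. As $\gamma>0$ was
arbitrary, we have $\cut(G_n,H_n) \to 0$ and $H_n \to U$.
\end{proof}

\section{Twisted Graphons}\label{sec:twisted}

We now construct the graphons of Theorem~\ref{th:main}.
Section~\ref{sec:construction} defines them and computes their eigenspaces.
Section~\ref{sec:densities} shows that they are $k$-WL indistinguishable, and
Section~\ref{sec:class} determines all graphons with the same treewidth-two
densities. The theorem is assembled in Section~\ref{sec:mainProof}. Throughout,
we fix $k \ge 2$ and put
\[
  m \coloneqq k+2, \qquad d \coloneqq k+1, \qquad r \coloneqq 2d+1, \qquad
  \kappa \coloneqq d(m+1).
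\]

\subsection{The Graphons \texorpdfstring{$U_b$}{Ub}}\label{sec:construction}

Let $E$ be the edge set of the complete graph on $[m]$, and let $E(v)$ be the set
of edges at $v \in [m]$. The space $X$ is the disjoint union of the sets
\[
  X_0 \coloneqq (S^{d-1})^E \qquad\text{and}\qquad
  X_v \coloneqq O(d)^{E(v)} \quad\text{for } v \in [m],
\]
where $S^{d-1}$ is the unit sphere in $\R^d$. We write $u_e(x)$ for the
components of $x \in X_0$ and $g_e(x)$ for those of $x \in X_v$. For
$x \in X_v$, let $\chi(x) \coloneqq \prod_{e \in E(v)} \det g_e(x)$. Let $\mu$ be
the probability measure that gives mass $1/(m+1)$ to each of the $m+1$ parts and
is uniform on each of them. For $b \in \{-1,1\}^m$, let $\mu_b$ be the
probability measure that agrees with $\mu$ on $X_0$ and has density $1+b_v\chi$
with respect to $\mu$ on $X_v$. So $\mu_b$ is uniform on the half of $X_v$ on
which $\chi=b_v$.

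For $e=vw$ with $v<w$, define $\Phi_e \colon X \to \R^{d \times r}$ in blocks of
$1$, $d$, and $d$ columns by
\[
  \Phi_e(x) \coloneqq
  \begin{cases}
    (\,u_e(x) \mid 0 \mid 0\,) & \text{if } x \in X_0,\\
    (\,0 \mid g_e(x) \mid 0\,) & \text{if } x \in X_v,\\
    (\,0 \mid 0 \mid g_e(x)\,) & \text{if } x \in X_w,\\
    0 & \text{otherwise.}
  \end{cases}
\]
Let $a_1,\dots,a_r$ be the columns of an orthogonal $r \times r$ matrix whose
first row has all entries equal to $1/\sqrt r$. Put
$\psi_{e,i}(x) \coloneqq \Phi_e(x)a_i \in \R^d$. Then
\begin{equation}\label{eq:psi}
  \norm{\psi_{e,i}(x)} \le 1, \qquad
  \Phi_e=\sum_{i \in [r]} \psi_{e,i}\, a_i^{\top}, \qquad\text{and}\qquad
  \psi_{e,i}=u_e/\sqrt r \ \text{ on } X_0.
\end{equation}
Choose pairwise distinct positive numbers $\lambda_{e,i}$ for $e \in E$ and
$i \in [r]$ whose sum is less than $1/2$, and define
\begin{equation}\label{eq:kernel}
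  U(x,y) \coloneqq \frac12+\sum_{e \in E}\sum_{i \in [r]} \lambda_{e,i}\,
  \ip{\psi_{e,i}(x)}{\psi_{e,i}(y)} \in [0,1].
\end{equation}
Let $U_b$ be the graphon given by this function on the space $(X,\mu_b)$. We
write $U_+$ and $U_-$ for $U_b$ with $b=(1,1,\dots,1)$ and $b=(-1,1,\dots,1)$,
respectively.

For $e=vw$ and $R \in O(d)$, let $R_e \colon X \to X$ multiply the component of
index $e$ by $R$ from the left on $X_0$, $X_v$, and $X_w$ and fix all other
points. We have $\Phi_e \circ R_e=R\Phi_e$ and $\Phi_{e'} \circ R_e=\Phi_{e'}$
for $e' \neq e$. So $R_e$ preserves the function $U$ and the measure $\mu$. If
$\det R=1$, then it also preserves $\mu_b$. If $\det R=-1$, then it changes the
sign of $\chi$ on $X_v \cup X_w$ and maps $\mu_b$ to $\mu_{b'}$, where $b'$ arises
from $b$ by changing the signs of $b_v$ and $b_w$. Consequently, $U_b$ is
isomorphic to $U_+$ if $\prod_v b_v=1$ and to $U_-$ otherwise.

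\begin{lemma}\label{le:eigenspaces}
Let $b \in \{-1,1\}^m$. The non-zero eigenvalues of $U_b$ are $1/2$, whose
eigenfunctions are the constants, and the numbers $\lambda_{e,i}/\kappa$, whose
eigenspaces are represented by $\sqrt\kappa\,\psi_{e,i}$. In particular, $U_b$
has the unique continuation property.
\end{lemma}
\begin{proof}
For a uniform $R \in SO(d)$ and $p,q \in \R^d$, we have $\E[R]=0$ and, since
$d \ge 3$, also $\E[Rpq^{\top}R^{\top}]=\ip{p}{q}I_d/d$. By averaging over the
maps $R_e$, we see that the coordinates of $\psi_{e,i}$ are orthogonal to the
constants and to the coordinates of $\psi_{e',j}$ for $e' \neq e$. Since
$\int \Phi_e^{\top}\Phi_e\,d\mu_b=I_r/(m+1)$, the same averaging yields
\[
  \int \psi_{e,i}\,\psi_{e,j}^{\top}\,d\mu_b
  = \frac{I_d}{d}\int \ip{\Phi_e a_i}{\Phi_e a_j}\,d\mu_b
  = \frac{\ip{a_i}{a_j}}{\kappa}\,I_d.
\]
Thus \eqref{eq:kernel} is the spectral decomposition of $U_b$, and the listed
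eigenvalues are distinct. By \eqref{eq:psi}, an eigenfunction with a non-zero
eigenvalue restricts on $X_0$ to a non-zero constant or to a non-zero linear
function of some $u_e$. Neither vanishes on a set of positive measure.
\end{proof}

\subsection{Homomorphism Densities}\label{sec:densities}

A point of $X_0$ carries a vector for every edge. Nevertheless, $k$ such points
do not fix an orientation of $\R^{d}$ for any edge. This is enough to hide $b$
from multigraphs of treewidth $k$.

\begin{lemma}\label{le:densities}
Let $F$ be a multigraph of treewidth at most $k$. Then, $t(F,U_b)$ does not
depend on $b$.
\end{lemma}
\begin{proof}
Split the integral according to the parts that contain the variables, and expand
the densities $1+b_v\chi$. This gives
\[
  t(F,U_b)=\sum_{\sigma \colon V(F) \to \{0,\dots,m\}}\ \
  \sum_{S \subseteq \sigma^{-1}([m])} J(\sigma,S) \prod_{i \in S} b_{\sigma(i)},
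\]
where
\[
  J(\sigma,S) \coloneqq \int_{\prod_i X_{\sigma(i)}}\
  \prod_{ij \in E(F)} U(x_i,x_j) \prod_{i \in S} \chi(x_i)\,
  d\mu^{\otimes V(F)}(\bar x)
\]
does not depend on $b$. Fix $\sigma$ and $S$ with $J(\sigma,S) \neq 0$. For
$v \in [m]$ and $Q \subseteq V(F)$, let $p_v(Q) \in \{0,1\}$ be the parity of
$\abs{Q \cap S \cap \sigma^{-1}(v)}$. It suffices to show that $p_v(V(F))=0$ for
every $v$, since then $\prod_{i \in S} b_{\sigma(i)}=1$.

Let $Q,Z \subseteq V(F)$ be disjoint sets such that $\abs{Z} \le k$ and every
edge leaving $Q$ ends in $Z$. We claim that
\begin{equation}\label{eq:parity}
  p_v(Q)=p_w(Q) \qquad\text{for all } v,w \in [m] \setminus \sigma(Z).
\end{equation}
Let $v \neq w$ and $e \coloneqq vw$. Fix the variables $x_i$ for $i \in Z$. At
most $k<d$ of them lie in $X_0$, so some reflection $R$ fixes all their
components $u_e(x_i)$. None of them lies in $X_v \cup X_w$, so $R_e$ fixes $x_i$
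for every $i \in Z$. In the integral over the remaining variables, substitute
$R_e x_i$ for $x_i$ for all $i \in Q$. This preserves the measure and every
factor $U(x_i,x_j)$, and it multiplies the integrand by $(-1)^{p_v(Q)+p_w(Q)}$.
If the two parities differed, then this inner integral would vanish for every
choice of the fixed variables, and so would $J(\sigma,S)$. This proves
\eqref{eq:parity}.

By \eqref{eq:parity} for $Q=V(F)$ and $Z=\emptyset$, the parity $p_v(V(F))$ does
not depend on $v$. Suppose that it is $1$. Take a tree decomposition $(T,\beta)$
of $F$ with bags of size at most $k+1$. By contracting edges of $T$, we may
assume that adjacent bags are distinct and hence share at most $k$ vertices. An
edge $tt'$ of $T$ partitions $V(F)$ into $Z \coloneqq \beta(t) \cap \beta(t')$
and the two sets of vertices that occur on only one of its sides. For
$v \in [m] \setminus \sigma(Z)$, exactly one of these two sets has $p_v=1$. By
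\eqref{eq:parity}, which one it is does not depend on $v$. Orient the edge
towards that side.

Since $T$ is a tree, some node $t$ has no outgoing edge. As
$\abs{\beta(t)} \le k+1<m$, there is a $v \in [m] \setminus \sigma(\beta(t))$.
The set $V(F) \setminus \beta(t)$ is the disjoint union of the far sides of the
edges at $t$, and each of these has $p_v=0$. Moreover, $p_v(\beta(t))=0$ by the
choice of $v$. Hence, $p_v(V(F))=0$, a contradiction.
\end{proof}

\subsection{The Indistinguishability Class of \texorpdfstring{$U_+$}{U+}}
\label{sec:class}

We show that the treewidth-two densities determine $U_b$ except for the sign
$\prod_v b_v$, and that this sign cannot be removed.

\begin{lemma}\label{le:class}
Every graphon that is simply $2$-WL indistinguishable from $U_+$ is weakly
isomorphic to $U_+$ or to $U_-$. The graphons $U_+$ and $U_-$ are not weakly
isomorphic.
\end{lemma}
\begin{proof}
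Let $W$ be a graphon on $(Y,\nu)$ that is simply $2$-WL indistinguishable from
$U_+$. We use Lemma~\ref{le:matched} throughout and ignore null sets. Objects on
$X$ are taken with respect to the measure of $U_+$, which we denote by $\mu_+$.

\textit{Step 1: Eigenspaces.} The graphon $W$ has the eigenvalues listed in
Lemma~\ref{le:eigenspaces}. Its projection kernel for $1/2$ is matched with the
constant $1$ and thus equals $1$. Hence,
\[
  W(x,y)=\frac12+\sum_{e,i} \lambda_{e,i}\,\ip{\psi'_{e,i}(x)}{\psi'_{e,i}(y)},
\]
where $\sqrt\kappa\,\psi'_{e,i} \colon Y \to \R^d$ represents the eigenspace of
$\lambda_{e,i}/\kappa$. We are free to multiply each $\psi'_{e,i}$ by an
orthogonal matrix. The kernel $\ip{\psi_{e,i}(x)}{\psi_{e,i}(y)}$ is matched with
its primed version. So is the function
$\norm{\psi_{e,i}(x)}^2=\kappa\int\ip{\psi_{e,i}(x)}{\psi_{e,i}(y)}^2\,d\mu_+(y)$,
since the same formula holds on $Y$.

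The vector $(\sum_i \norm{\psi_{e,i}(x)}^2)_{e \in E}$ has all entries equal to
$1$ on $X_0$, and on $X_v$ it is $d$ times the indicator vector of $E(v)$. These
$m+1$ values are distinct. Therefore, $Y$ has a partition into sets
$Y_0,\dots,Y_m$ of measure $1/(m+1)$ such that $\one_{X_v}$ and $\one_{Y_v}$ are
matched for $0 \le v \le m$.

\textit{Step 2: The set $Y_0$.} For fixed $e$, the kernels
$\ip{\psi_{e,i}(x)}{\psi_{e,i}(y)}$ for $i \in [r]$ coincide on $X_0^2$, so their
primed versions coincide on $Y_0^2$. Two bounded maps $\alpha$ and $\alpha'$ to
$\R^d$ with the same kernel of inner products differ by an orthogonal matrix.
Indeed, $\int h\alpha \mapsto \int h\alpha'$ for $h \in L^2$ is a well-defined
isometry between subspaces of $\R^d$, and any orthogonal extension of it maps
$\alpha$ to $\alpha'$. Hence, we may assume that $\psi'_{e,i}=u'_e/\sqrt r$ on
$Y_0$ for all $i$, where $u'_e$ takes values in $S^{d-1}$ by Step~1. The kernel
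$\sum_e \ip{u'_e(x)}{u'_e(y)}$ has the same distribution on $Y_0^2$ as its
unprimed version on $X_0^2$. By Lemma~\ref{le:design}, the tuple
$(u'_e)_{e \in E}$ is uniformly distributed on $X_0$.

\textit{Step 3: The matrices $\Phi'_e$.} Put
$\Phi'_e \coloneqq \sum_i \psi'_{e,i}\,a_i^{\top}$. For $z \in X_0$, we have
\begin{align*}
  \Phi_e(x)^{\top}u_e(z) &= \sqrt r \sum_{i}
    \ip{\psi_{e,i}(x)}{\psi_{e,i}(z)}\,a_i,\\
  \intertext{and since $u_e$ is uniform on the sphere, all $x$ and $y$ satisfy}
  \Phi_e(x)^{\top}\Phi_e(y) &= \kappa\int_{X_0}
    \bigl(\Phi_e(x)^{\top}u_e(z)\bigr)\bigl(\Phi_e(y)^{\top}u_e(z)\bigr)^{\top}
    d\mu_+(z).
\end{align*}
By Step~2, both formulas also hold for the primed objects. So the entries of
$\Phi_e(x)^{\top}\Phi_e(y)$ are matched with their primed versions. Using the
second formula with $y=x$, we get the same for the entries of
$\Phi_e(x)^{\top}\Phi_e(x)$. On each part of $X$, the latter matrix is constant,
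and it is zero except for at most one diagonal block, which is an identity
matrix. Thus $\Phi'_e$ has the same block form on each $Y_v$ as $\Phi_e$ has on
$X_v$. On $Y_0$, its first column is $u'_e$. On $Y_v$ with $e \in E(v)$, its
non-zero block is an orthogonal matrix $g'_e(x)$.

\textit{Step 4: The sets $Y_v$.} Let $v \in [m]$. We have
$\prod_{e \in E(v)} \det(g_e(x)^{\top}g_e(y))=1$ on $X_v^2$, and this identity
carries over to $Y_v^2$. So $\prod_{e \in E(v)} \det g'_e$ is a constant
$b_v \in \{-1,1\}$ on $Y_v$. The set $\{x \in X_v \mid \chi(x)=b_v\}$ is an orbit
of the group $\{x \in X_v \mid \chi(x)=1\}$ under left multiplication, which
preserves the inner product $\sum_e \tr(g_e(x)^{\top}g_e(y))$. Under the uniform
measure on the orbit, the distribution of this inner product does not depend on
$b_v$, as a reflection in one component exchanges the two orbits. By Step~3, the
primed inner product has the same distribution on $Y_v^2$.
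Lemma~\ref{le:design} shows that $(g'_e)_{e \in E(v)}$ is uniformly distributed
on the orbit.

The maps $(u'_e)_e$ on $Y_0$ and $(g'_e)_e$ on the sets $Y_v$ together form a
measure-preserving map from $(Y,\nu)$ to $(X,\mu_b)$. It pulls $\Phi_e$ back to
$\Phi'_e$ and hence $U_b$ back to $W$. This proves the first assertion.

For the second, let $W=U_-$, which is allowed by Lemma~\ref{le:densities}. By
Lemma~\ref{le:eigenspaces} and \eqref{eq:psi}, we can take
$\psi'_{e,i}=\psi_{e,i}$ in Steps~1 and~2. For $e=vw$, Step~3 then shows that the
kernel
\[
  K_{vw}(x,y) \coloneqq \one_{X_v}(x)\,\one_{X_w}(y)\,
  \det\bigl(g_e(x)^{\top}g_e(y)\bigr)
\]
on the space of $U_+$ is matched with the same kernel on the space of $U_-$. For
every $b$, we have
\[
  \int \prod_{v<w} K_{vw}(x_v,x_w)\,d\mu_b^{\otimes m}(\bar x)
  = \prod_{v \in [m]} \int_{X_v} \chi\,d\mu_b
  = (m+1)^{-m} \prod_{v \in [m]} b_v.
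\]
This value differs for $U_+$ and $U_-$. By Lemma~\ref{le:matched}~(1) for the
complete graph on $[m]$, the two graphons are not simply $(k+1)$-WL
indistinguishable. In particular, they are not weakly isomorphic.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:mainProof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We take the two graphons to be $U_+$ and $U_-$.

(1): This is Lemma~\ref{le:densities}.

(2): If there were no such $\varepsilon$, then there would be graphs
$G_n \equiv_2 H_n$ with $G_n \to U_+$ and $H_n \to U_-$. By
Lemma~\ref{le:eigenspaces} and Theorem~\ref{th:rigidity}, we would also have
$H_n \to U_+$. This contradicts Lemma~\ref{le:class}.

(3): Decrease $\varepsilon$ so that $3\varepsilon<\cut(U_+,U_-)$, and let $B_+$
and $B_-$ be the closed balls of radius $\varepsilon$ around $U_+$ and $U_-$ in
$\mathcal{W}$. Enumerate the graphs of treewidth at most two as
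$F_1,F_2,\dots$, and put
\[
  \rho(W) \coloneqq \sum_{i \ge 1}
  \frac{\abs{t(F_i,W)-t(F_i,U_+)}}{2^i\,(1+\abs{E(F_i)})}.
\]
This function is $1$-Lipschitz and $2$-WL invariant. By
Lemmas~\ref{le:densities} and~\ref{le:class}, its zeros in $\mathcal{W}$ are
exactly $U_+$ and $U_-$. By compactness, there is an $\eta>0$ such that
$\rho \ge \eta$ outside $B_+ \cup B_-$. Hence, the Lipschitz function
$g \coloneqq \max\{0,\,1-\rho/\eta\}$ vanishes outside $B_+ \cup B_-$. Let
$f \coloneqq -g$ on $B_-$ and $f \coloneqq g$ elsewhere. Then $f(U_\pm)=\pm1$,
and $f$ is Lipschitz since the two balls have distance at least $\varepsilon$.
If $G \equiv_2 H$, then $g(G)=g(H)$. If this value is not zero, then both graphs
lie in $B_+ \cup B_-$, and by (2) they lie in the same ball. In either case,
$f(G)=f(H)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:parameter}]
The continuous $2$-WL invariant functions on $\mathcal{W}$ form a Banach space
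under the supremum norm. For $k \ge 2$, let $U^k$ and $W^k$ be the graphons of
Theorem~\ref{th:main}. By (3), the functions $f$ with $f(U^k)=f(W^k)$ form a
proper closed subspace. By the Baire Category Theorem, some $f$ lies in none of
these countably many subspaces. Suppose that, on finite graphs, $f$ is a uniform
limit of linear combinations of densities of graphs of treewidth at most $k$,
where we may assume $k \ge 2$. Since the graphs are dense, the convergence is
uniform on $\mathcal{W}$. Then (1) yields $f(U^k)=f(W^k)$, a contradiction.
\end{proof}

\section{Graphons with Simple Spectrum}\label{sec:simple}

An eigenfunction of a simple eigenvalue is determined up to its sign once it is
normalized. We can round its values in a way that respects this symmetry, which
reduces Theorem~\ref{th:simple} to step functions. We then replace the weights of
the two step functions by the same quasirandom graphs.

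\begin{proof}[Proof of Theorem~\ref{th:simple}]
Let $\lambda_1,\lambda_2,\dots$ be the non-zero eigenvalues of $U$ and $W$, and
let $\varphi_i$ and $\varphi'_i$ be the corresponding normalized eigenfunctions.
They are bounded by $1/\abs{\lambda_i}$. By Lemma~\ref{le:matched}, the kernel
$\varphi_i(x)\varphi_i(y)$ is matched with its primed version, and so is the
function $\varphi_i(x)^2=\int(\varphi_i(x)\varphi_i(y))^2\,d\mu(y)$.

Let $\varepsilon>0$. For an integer $\ell$ and an odd Borel function
$q \colon \R \to \R$ with finitely many values, let $U_0(x,y)$ be the point of
$[0,1]$ closest to
\[
  \sum_{i \le \ell} \lambda_i\, q(\varphi_i(x))\, q(\varphi_i(y)),
\]
and define $W_0$ in the same way from the $\varphi'_i$. Choose $\ell$ large, and
then choose $q$ close to the identity on a sufficiently long interval, so that
$\norm{U-U_0}_2<\varepsilon$ and $\norm{W-W_0}_2<\varepsilon$. Since $q$ is odd,
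$q(s)q(t)=\sgn(st)\,q(\abs{s})\,q(\abs{t})$ is a Borel function of $st$, $s^2$,
and $t^2$. By Lemma~\ref{le:matched}~(2), $U_0$ and $W_0$ are matched.

Call the level sets of positive measure of $(q \circ \varphi_i)_{i \le \ell}$ the
\textit{steps} of $U_0$. Two points $x$ and $y$ lie in the same step if and only
if $\sum_{i \le \ell}(q(\varphi_i(x))-q(\varphi_i(y)))^2=0$. So the indicator of
this relation is matched with its version for $W_0$. By integrating it, we see
that the same holds for the measure $w(x)$ of the step containing $x$.

The step functions $U_0$ and $W_0$ take the same finitely many values. For each
such value $p$, choose graphs $R_{n,p}$ on $[n]$ that converge to the constant
graphon $p$ as $n \to \infty$. For integers $N$ and $n$, let the graph $G$ have
the vertices $(A,s,i)$, where $A$ is a step of $U_0$,
$s \in [\lceil N\mu(A) \rceil]$, and $i \in [n]$. Join $(A,s,i)$ and $(A',s',i')$
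if $ii'$ is an edge of $R_{n,p}$, where $p$ is the value of $U_0$ on
$A \times A'$. Define $H$ in the same way from $W_0$, with the same graphs
$R_{n,p}$. As $n \to \infty$, the graph $G$ converges to the step function that
has the values of $U_0$ and steps of measure proportional to
$\lceil N\mu(A) \rceil$. So we have $\cut(G,U_0)<\varepsilon$ if we choose first
$N$ and then $n$ large enough, and likewise $\cut(H,W_0)<\varepsilon$.

For every graph $F$, grouping homomorphisms by their last coordinates gives
\[
  \hom(F,G)=\sum_{h \colon V(F) \to [n]} \int
  \prod_{v \in V(F)} \frac{\lceil Nw(x_v) \rceil}{w(x_v)}
  \prod_{uv \in E(F)} \one\bigl[h(u)h(v) \in E(R_{n,U_0(x_u,x_v)})\bigr]\,
  d\mu^{\otimes V(F)}(\bar x).
\]
For fixed $h$, each factor is a bounded Borel function of $w$ or of $U_0$, and it
is thus matched with the corresponding factor for $H$. Let $F$ have treewidth at
most $k$. We can place the vertex factors on new pendant edges without raising
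the treewidth above $k$. Then Lemma~\ref{le:matched}~(1) yields
$\hom(F,G)=\hom(F,H)$. Therefore, $G \equiv_k H$, while
$\cut(G,U)<2\varepsilon$ and $\cut(H,W)<2\varepsilon$.
\end{proof}

\end{document}
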